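\documentclass[12pt]{amsart}
\usepackage{amssymb}

\def\RR{{\mathbb R}}
\def\CC{{\mathbb C}}
\def\KK{{\mathbb K}}
\def\TT{{\mathbb T}}
\def\cS{{\mathcal S}}
\def\cT{{\mathcal T}}
\def\ext{\operatorname{ext}}
\def\Con{\operatorname{Con}}
\def\Hom{\operatorname{Hom}}
\def\conv{\operatorname{conv}}
\def\tr{\operatorname{tr}}
\def\U{\operatorname{U}}
\def\Re{\operatorname{Re}}
\def\id{{\bf 1}}
\let\epsilon=\varepsilon
\let\phi=\varphi

\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}

\begin{document}

\title[Extreme contractions]{Extreme contractions and a conjecture of Lindenstrauss and Perles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the finite dimensional normed spaces whose extreme contractions are closed under composition. Lindenstrauss and Perles conjectured in 1969 that, over the reals, the unit ball of such a space is either an ellipsoid or a polytope which is the convex hull of any two of its opposite facets. They verified this up to dimension 4, and Larman up to dimension 6. We prove the conjecture in all dimensions. Over the complex numbers we show that the only such spaces are $\ell_1^n$, $\ell_2^n$, and $\ell_\infty^n$. Some steps of the proofs resemble the perturbation method for the vertices of hom-polytopes.
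\end{abstract}

\maketitle

\section{Introduction}\label{Intro}

The contractions of a finite dimensional normed space $X$ form a compact convex set, and they also form a semigroup. One can ask when the two structures are compatible, in the sense that a product of extreme contractions is always extreme. This happens for Euclidean spaces, whose extreme contractions are the isometries. It also happens, for a combinatorial reason, when the unit ball is a cube or a crosspolytope. The question is whether anything lies between the round and the polyhedral examples.

The relation between extreme operators and the extreme points of unit balls has been studied at least since \cite{BLP}. In finite dimensions the subject was opened by Lindenstrauss and Perles \cite{LP}. We write $B_X$ for the unit ball of $X$ and recall their two main results.

\begin{theorem}[\cite{LP}]\label{known}
Let $X\ne0$ be a finite dimensional real normed space.
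\begin{itemize}
\item[(a)] The following conditions are equivalent:
\begin{itemize}
\item[(1)] every extreme contraction of $X$ maps the extreme points of $B_X$ to extreme points;
\item[(2)] the product of any two extreme contractions of $X$ is extreme;
\item[(3)] every finite product of extreme contractions of $X$ has norm $1$.
\end{itemize}
\item[(b)] If $\dim X\le4$, then these conditions hold if and only if either
\begin{itemize}
\item[(i)] $X$ is an inner product space, or
\item[(ii)] $B_X$ is a polytope and $B_X=\conv(F\cup-F)$ for every facet $F\subset B_X$.
\end{itemize}
\end{itemize}
\end{theorem}

In higher dimensions (ii) is no longer sufficient. Lindenstrauss and Perles conjectured that the other implication persists: \emph{in every dimension, a space satisfying \emph{(1)--(3)} satisfies \emph{(i)} or \emph{(ii)}}. Larman \cite{Larman} proved this for $\dim X\le6$, and we know of no proof in any higher dimension. The spaces whose unit balls are already assumed to be polytopes were treated by Lima \cite{Lima}. More recently, condition (1) has been studied for pairs of polyhedral spaces under the name \emph{L-P property} \cite{MPD,RRBS,SRP}.

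Our method has a parallel in the work of Gubeladze and Love \cite{GL} on the vertices of hom-polytopes, i.e., of the polytopes of affine maps introduced systematically in \cite{BCG}. They rule out candidate vertices by constructing explicit smooth families of maps, typically rotations. We argue in the opposite direction. Under (3), the extreme contractions between $X$ and a suitable Euclidean space have a very special form. We construct contractions by rotations and by differentiating families of extreme maps. Each of them must be an average of maps of the special form, and these maps agree with it wherever it takes an extreme value. The resulting constraints force the space to be Euclidean, unless the auxiliary Euclidean space is a line.

\medskip The main results are as follows.

\smallskip\noindent$\centerdot$ In Section \ref{Euclid} we associate to a real or complex space $X$ satisfying (3) a number $r\ge1$, such that the extreme contractions $\ell_2^r\to X$ and $X\to\ell_2^r$ always compose to isometries. If $r\ge2$, then the extreme points of $B_X$ are partitioned into Euclidean spheres, and $B_X$ has no edges.

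\smallskip\noindent$\centerdot$ In Section \ref{Real} we prove the Lindenstrauss--Perles conjecture in all dimensions (Theorem \ref{real}).

\smallskip\noindent$\centerdot$ Section \ref{Complex} gives the complete answer over the complex numbers: each of (1)--(3) holds if and only if $X$ is isometric to $\ell_1^n$, $\ell_2^n$, or $\ell_\infty^n$ (Theorem \ref{complex}).

\smallskip In Section \ref{Affine} we consider affine self-maps of arbitrary convex bodies. There the analog of (1) forces the body to be a polytope.

Theorem \ref{known} and the results of \cite{Larman,Lima} are not used in the proofs.

\section{Preliminaries}\label{Preliminaries}

\subsection{Convex sets}
All vector spaces are finite dimensional. A \emph{face} of a compact convex set $K$ is a convex subset which contains every segment in $K$ whose relative interior it meets. Faces need not be exposed. An \emph{edge} is a face of real dimension one. The set of extreme points of $K$ is denoted by $\ext(K)$ and the relative boundary by $\partial K$. We have $K=\conv(\ext(K))$. A face of a face is a face; in particular, $\ext(F)=F\cap\ext(K)$ for every face $F\subset K$.

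\begin{lemma}\label{connected}
If a compact convex set $K$ has no edges and $\ext(K)$ is closed, then $\ext(K)$ is connected.
\end{lemma}

\begin{proof}
The hypotheses pass to faces, and we use induction on $\dim K$. The case $\dim K=0$ is trivial and $\dim K=1$ is excluded. Let $\dim K\ge2$ and assume $\ext(K)$ is the disjoint union of nonempty closed sets $E_1$ and $E_2$.

For $x\in\partial K$, let $F_x$ be the smallest face containing $x$. By induction, $\ext(F_x)$ is contained in one of the $E_i$. Hence $x\in\conv(E_1)\cup\conv(E_2)$. If $x\in\conv(E_i)$, then $F_x$ meets $E_i$, so this happens for only one index $i$. Thus the connected set $\partial K$ is the disjoint union of the two nonempty closed sets $\partial K\cap\conv(E_i)$, a contradiction.
\end{proof}

\subsection{Normed spaces}
The scalar field $\KK$ is $\RR$ or $\CC$, and all normed spaces are nonzero. The space $\ell_2^r=\KK^r$ has the standard basis $e_1,\ldots,e_r$, the norm $|\cdot|$, and the inner product $\langle\cdot,\cdot\rangle$, linear in the first argument. Its isometry group is denoted by $\U(r)$, and its elements are called \emph{unitary} for both fields. Every unit vector of $\ell_2^r$ is an extreme point of the unit ball.

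\medskip For normed spaces $X$ and $Z$, denote by:

\noindent$\centerdot$ $\Con(X,Z)$ the compact convex set of linear maps $X\to Z$ of norm at most $1$;

\noindent$\centerdot$ $\ext(X,Z)$ the set of its extreme points, the \emph{extreme contractions};

\noindent$\centerdot$ $\ext(X)$ the set $\ext(B_X)$.

\medskip Transposition identifies $\Con(X,Z)$ with $\Con(Z^*,X^*)$, and the dual of $\ell_2^r$ is isometric to $\ell_2^r$.

\begin{lemma}\label{bipolar}
Let $R:\ell_2^r\to X$ be a linear map such that $\Re\tr(CR)\le1$ for all $C\in\Con(X,\ell_2^r)$. Then $R$ is a convex combination of maps $\langle-,y\rangle x$ with $x\in B_X$ and $|y|\le1$.
\end{lemma}

\begin{proof}
The maps $\langle-,y\rangle x$ form a compact set containing $0$. Its polar with respect to the pairing $\Re\tr(CR)$ is $\Con(X,\ell_2^r)$. So the bipolar theorem applies.
\end{proof}

\subsection{Real algebraic sets}
The following lemma is needed only in Section \ref{Complex}.

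\begin{lemma}\label{arcs}
\emph{(a)} Every infinite real algebraic set contains a real analytic arc $\gamma$, defined on $(-1,1)$, with $\gamma'(0)\ne0$.

\smallskip\noindent\emph{(b)} Let $\gamma:(-1,1)\to\RR^N$ be real analytic. Up to constant factors, there are only countably many functions of constant modulus $1$ of the form $p\circ\gamma$ with $p\in\CC[x_1,\ldots,x_N]$.
\end{lemma}

\begin{proof}
(a) A real algebraic set is a finite union of analytic submanifolds \cite[Proposition 2.9.10]{BCR}. In our case one of them has positive dimension.

\medskip(b) The functions $p\circ\gamma$ form a finitely generated $\CC$-algebra $\mathcal A$, closed under complex conjugation. It is a domain because its elements are analytic on an interval. An element of modulus $1$ is a unit, its inverse being its conjugate. By a theorem of Rosenlicht \cite{Rosenlicht}, the group $\mathcal A^\times/\CC^\times$ is finitely generated for every finitely generated $\CC$-algebra $\mathcal A$ which is a domain.
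\end{proof}

\section{Pinning criterion}\label{Pinning}

Every contraction $C:X\to Z$ can be written as
$$
C=\sum_j\lambda_jC_j,\qquad\lambda_j>0,\quad\sum_j\lambda_j=1,\quad C_j\in\ext(X,Z).
$$
We call the $C_j$ in any such expression \emph{constituents} of $C$. They are reached from $C$ by perturbing it inside $\Con(X,Z)$. The next lemma resembles the perturbation criterion \cite[Lemma 3.1]{GL}: a perturbation cannot move a value out of a face.

\begin{lemma}[Pinning criterion]\label{pinning}
Let $C\in\Con(X,Z)$.
\begin{itemize}
\item[(a)] If $x\in B_X$ and $Cx$ lies in a face $F\subset B_Z$, then $C_jx\in F$ for every constituent $C_j$. In particular, $Cx\in\ext(Z)$ implies $C_jx=Cx$.
\item[(b)] If $C(\ext(X))\subset\ext(Z)$, then $C\in\ext(X,Z)$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) follows from $Cx=\sum\lambda_jC_jx$ and the definition of a face. In (b), every constituent agrees with $C$ on the spanning set $\ext(X)$.
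\end{proof}

Part (b) gives the implications $(1)\Rightarrow(2)\Rightarrow(3)$ over both fields. So we will work with (3), the formally weakest condition.

For a Euclidean target, one contraction can be rotated into another in a space of twice the dimension. The intermediate maps can then be brought back to the original target without changing their effect on $r$ given vectors.

\begin{lemma}\label{rotation}
Let $T_1,T_2\in\Con(X,\ell_2^r)$, $x_1,\ldots,x_r\in B_X$, and assume $|T_kx_i|=1$ for all $k$ and $i$. For every $\theta\in\RR$ there exists $T\in\ext(X,\ell_2^r)$ such that
$$
\langle Tx_i,Tx_j\rangle=\cos^2\theta\,\langle T_1x_i,T_1x_j\rangle+\sin^2\theta\,\langle T_2x_i,T_2x_j\rangle,\qquad i,j=1,\ldots,r.
$$
\end{lemma}

\begin{proof}
Consider the contraction
$$
M:X\to\ell_2^{2r},\qquad Mx=(\cos\theta\,T_1x,\ \sin\theta\,T_2x).
$$
The $Mx_i$ are unit vectors with the required inner products. They lie in an $r$-dimensional subspace $H\subset\ell_2^{2r}$. Let $W$ be the orthogonal projection onto $H$, followed by an isometry $H\to\ell_2^r$. By Lemma \ref{pinning}(a), any constituent $T$ of $WM$ satisfies $Tx_i=WMx_i$ for all $i$.
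\end{proof}

\section{$\ext(\ell_2^r,X)$ and $\ext(X,\ell_2^r)$}\label{Euclid}

For a normed space $X$ and a natural number $r$ we put
$$
\cS=\ext(\ell_2^r,X),\qquad\cT=\ext(X,\ell_2^r).
$$
The group $\U(r)$ acts on $\cS$ from the right and on $\cT$ from the left. Call $X$ \emph{$r$-unitary} if $TS\in\U(r)$ for all $T\in\cT$ and $S\in\cS$. By transposition, the dual of an $r$-unitary space is $r$-unitary. For such a space, and for $T_0\in\cT$ and $S_0\in\cS$, denote
$$
\cS(T_0)=\{S\in\cS\ |\ T_0S=\id\},\qquad\cT(S_0)=\{T\in\cT\ |\ TS_0=\id\}.
$$
Then $\cS=\cS(T_0)\U(r)$ and $\cT=\U(r)\cT(S_0)$.

\begin{proposition}\label{reduction}
If $X$ satisfies \emph{(3)}, then there exists $r\ge1$ such that
$$
TAS\in\U(r),\qquad T\in\cT,\quad S\in\cS,\quad A\in\ext(X,X)\cup\{\id\}.
$$
In particular, $X$ is $r$-unitary.
\end{proposition}

The main result of this section describes the case $r\ge2$.

\begin{theorem}\label{structure}
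Let $X$ be $r$-unitary with $r\ge2$, and let $T_0\in\cT$.
\begin{itemize}
\item[(a)] The images of two elements of $\cS$ either coincide or meet only in $0$.
\item[(b)] $B_X$ has no edges.
\item[(c)] $\cS(T_0)$ is connected, and so is $\cT(S_0)$ for every $S_0\in\cS$.
\item[(d)] If $\cS(T_0)$ is finite, then $X$ is isometric to $\ell_2^r$.
\end{itemize}
\end{theorem}

\noindent\emph{Notice.} The proof of Proposition \ref{reduction} passes to an idempotent of minimal rank. This is a standard device for compact matrix semigroups (see, for instance, \cite{OR}), and minimal rank arguments underlie the earlier work \cite{LP,Larman} as well. The new part of our argument begins with Theorem \ref{structure}.

\begin{proof}[Proof of Proposition \ref{reduction}]
Let $\Sigma$ be the closure of the set of finite products of elements of $\ext(X,X)$. It is a compact semigroup with $\conv(\Sigma)=\Con(X,X)$, and by (3) all its elements have norm $1$. Let $r\ge1$ be the minimal rank in $\Sigma$. The closure of the set of powers of a rank $r$ element is a compact semigroup, so it contains an idempotent $P$. The rank of $P$ is at most $r$, hence equal to $r$. Put
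$$
Y=PX,\qquad G=\{PA|_Y\ |\ A\in\Sigma\},
$$
where $Y$ carries the norm induced from $X$.

The set $G$ is a compact semigroup of contractions of $Y$. They are invertible because $PAP\in\Sigma$ has rank at least $r$. The positive multiplicative function $|\det|$ is bounded away from $0$ and $\infty$ on $G$, so it is identically $1$. A volume preserving contraction maps $B_Y$ onto itself. Hence $G$ consists of isometries.

Composing with $P$ and with the inclusion $Y\subset X$, we get
\begin{equation}\label{hulls}
\begin{aligned}
&\Con(X,Y)=\conv(P\Sigma),\qquad\Con(Y,X)=\conv(\Sigma|_Y),\\
&\Con(Y,Y)=\conv(G).
\end{aligned}
\end{equation}
Fix $y\in\ext(Y)$. For any unit vector $x\in Y$ there is a rank one contraction of $Y$ mapping $x$ to $y$. By (\ref{hulls}) and Lemma \ref{pinning}(a), some element of $G$ maps $x$ to $y$. So the compact isometry group of $Y$ is transitive on the unit sphere. Consequently, the norm of $Y$ is proportional to any Euclidean norm invariant under this group, and we can identify $Y$ with $\ell_2^r$.

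Finally, (\ref{hulls}) implies $\cT\subset P\Sigma$ and $\cS\subset\Sigma|_Y$. Therefore $TAS\in G\subset\U(r)$.
\end{proof}

For the proof of Theorem \ref{structure} we need the following

\begin{lemma}\label{basic}
Let $X$ be $r$-unitary with $r\ge1$.
\begin{itemize}
\item[(a)] $\|x\|=\max_{T\in\cT}|Tx|$ for all $x\in X$.
\item[(b)] Every $v\in\ext(X)$ equals $Se_1$ for some $S\in\cS$.
\item[(c)] $\ext(X)=\{x\in X\ |\ |Tx|=1\ \text{for all}\ T\in\cT\}$.
\item[(d)] $\cS$ is the set of all linear maps $S:\ell_2^r\to X$ such that $TS\in\U(r)$ for all $T\in\cT$. These maps are isometric embeddings and send unit vectors to $\ext(X)$.
\end{itemize}
In particular, $\ext(X)$, $\cS$, and $\cS(T_0)$ are compact real algebraic sets.
\end{lemma}

\begin{proof}
(a) Some rank one contraction $C:X\to\ell_2^r$ has $|Cx|=\|x\|$, and then so do its constituents.

\medskip(b) Apply Lemma \ref{pinning}(a) to the contraction $\langle-,e_1\rangle v$.

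\medskip(c) The inclusion $\subset$ follows from (b). Conversely, assume $|Tx|=1$ for all $T\in\cT$. Then $x\in B_X$ by (a). If $x=(x'+x'')/2$ with $x',x''\in B_X$, then $Tx'=Tx''$ for all $T\in\cT$. So $x'=x''$ by (a).

\medskip(d) If all $TS$ are unitary, then $S$ is isometric by (a), sends unit vectors to $\ext(X)$ by (c), and is extreme by Lemma \ref{pinning}(b). The converse holds by definition.
\end{proof}

\begin{proof}[Proof of Theorem \ref{structure}(a)]
Assume the images of $S_0,S_1\in\cS$ have a nonzero common vector. After composing with unitaries, we can assume $S_0e_1=S_1e_1$. Fix $k\in\{2,\ldots,r\}$ and put $w=S_1e_k\in\ext(X)$. It is enough to show that $w$ lies in the image of $S_0$, for then the two $r$-dimensional images coincide.

For every $T\in\cT(S_0)$ the unitary $TS_1$ fixes $e_1$. Hence
\begin{equation}\label{equator}
|Tw|=1,\qquad Tw\perp e_1,\qquad T\in\cT(S_0).
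\end{equation}
Pick $T_1,T_2\in\cT(S_0)$. We apply Lemma \ref{rotation} with $\theta=\pi/4$ to the $r$ vectors
$$
S_0e_2,\ \ldots,\ S_0e_r,\ w.
$$
Composing the resulting map $T$ with a unitary does not change inner products, so we can assume $T\in\cT(S_0)$. Then
$$
\langle Tw,e_j\rangle=\tfrac12\langle T_1w+T_2w,e_j\rangle,\qquad j=2,\ldots,r.
$$
By (\ref{equator}), the same equality holds for $j=1$. So the unit vector $Tw$ is the midpoint of the unit vectors $T_1w$ and $T_2w$, which forces $T_1w=T_2w$.

We have shown that $y=Tw$ does not depend on $T\in\cT(S_0)$. Thus $w-S_0y$ is annihilated by $\cT(S_0)$, and hence by $\cT$. Lemma \ref{basic}(a) gives $w=S_0y$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{structure}(b)]
Assume $[v,v']$ is an edge of $B_X$. Since $\dim X\ge r\ge2$, it consists of unit vectors. Choose $S,S'\in\cS$ with $Se_1=v$ and $S'e_1=v'$. Define
$$
C:\ell_2^r\to X,\qquad Cy=y_1\frac{v+v'}2+y_2\frac{v-v'}2.
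$$
This is a contraction:
$$
\|Cy\|\le\frac{|y_1+y_2|+|y_1-y_2|}2\le\sqrt{|y_1|^2+|y_2|^2}.
$$
Let $S_j$ be a constituent of $C$. The extreme point $S_je_1$ lies in $[v,v']$ by Lemma \ref{pinning}(a), so it is $v$ or $v'$. In the first case, part (a) shows that $S_j=SU$ for a unitary $U$ fixing $e_1$, whence $S_je_2\in S(e_1^\perp)$. In the second case, $S_je_2\in S'(e_1^\perp)$. Summing over the constituents, we obtain
$$
\frac{v-v'}2=Ce_2=Sp+S'p',\qquad p,p'\in e_1^\perp.
$$
This can be rewritten as
$$
S\Big(\frac{e_1}2-p\Big)=S'\Big(\frac{e_1}2+p'\Big),
$$
and both sides are nonzero. By (a), the maps $S$ and $S'$ have the same image. This Euclidean subspace of $X$ contains the segment $[v,v']$ of unit vectors, which is impossible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{structure}(c,d)]
Consider the face $F=B_X\cap T_0^{-1}(e_1)$ and the continuous map
$$
\cS(T_0)\to\ext(F),\qquad S\mapsto Se_1.
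$$
It is injective: two elements with the same value have the same image by (a), and both are inverse to the restriction of $T_0$ to this image. It is also surjective. In fact, given $v\in\ext(F)$, choose $S\in\cS$ with $Se_1=v$. The unitary $T_0S$ fixes $e_1$, so $S(T_0S)^{-1}$ is a preimage of $v$.

By compactness, the map is a homeomorphism and $\ext(F)$ is closed. By (b) and Lemma \ref{connected}, the set $\cS(T_0)$ is connected. The claim on $\cT(S_0)$ is the same statement for $X^*$.

If $\cS(T_0)$ is finite, then it consists of a single map $S$, and $\cS=S\U(r)$. By Lemma \ref{basic}(b), the image of $S$ contains $\ext(X)$. So the isometric embedding $S$ is surjective.
\end{proof}

\section{$\ext(X,X)$ over $\RR$}\label{Real}

In this section $\KK=\RR$. In view of Theorem \ref{structure}(d), the main point is that an element of $\cS(T_0)$ cannot be perturbed inside $\cS(T_0)$.

\begin{theorem}\label{real}
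Let $X$ be a finite dimensional real normed space satisfying one of the conditions \emph{(1)--(3)}. Then either $X$ is an inner product space, or $B_X$ is a polytope such that $B_X=\conv(F\cup-F)$ for every facet $F\subset B_X$.
\end{theorem}

\begin{corollary}
If $B_X$ is neither an ellipsoid nor a polytope, then some product of two extreme contractions of $X$ is not extreme, and some finite product of extreme contractions has norm less than $1$.
\end{corollary}

The corollary is a restatement of a part of the theorem. The theorem will be derived from

\begin{lemma}\label{realrigid}
A real $r$-unitary space with $r\ge2$ is isometric to $\ell_2^r$.
\end{lemma}

\begin{proof}
Fix $T_0\in\cT$ and assume, to the contrary, that the compact set $\cS(T_0)$ is infinite. Then it contains elements $S_k\ne S$ such that
$$
S_k\to S,\qquad\frac{S_k-S}{\|S_k-S\|}\to D
$$
for some linear map $D\ne0$. We have $T_0D=0$. For $T\in\cT$ and $y\in\ell_2^r$, the equality $|TS_ky|=|TSy|$ can be written as
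$$
\langle T(S_k-S)y,\ T(S_k+S)y\rangle=0.
$$
In the limit we get $\langle TDy,TSy\rangle=0$.

Choose a unit vector $y$ with $Dy\ne0$ and put $v=Sy$ and $w=Dy/\|Dy\|$. The map
$$
C:\ell_2^r\to X,\qquad Cz=z_1v+z_2w,
$$
satisfies $|TCz|^2=z_1^2+z_2^2|Tw|^2\le|z|^2$ for all $T\in\cT$. So $C$ is a contraction by Lemma \ref{basic}(a). Since $v\in\ext(X)$, every constituent of $C$ maps $e_1$ to $v$. By Theorem \ref{structure}(a), all constituents have the same image as $S$. Hence $w=Ce_2$ lies in the image of $S$. But $T_0$ is injective on this image, whereas $T_0w=0$ and $w\ne0$.

This contradiction shows that $\cS(T_0)$ is finite, and Theorem \ref{structure}(d) applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{real}]
By Proposition \ref{reduction}, the space $X$ is $r$-unitary for some $r$. If $r\ge2$, we are done by Lemma \ref{realrigid}.

If $r=1$, then $f(v)=\pm1$ for all $f\in\ext(X^*)$ and $v\in\ext(X)$. Since $\ext(X^*)$ contains a basis of $X^*$, the set $\ext(X)$ is finite and $B_X$ is a polytope. Every facet has the form $F=B_X\cap f^{-1}(1)$ with $f\in\ext(X^*)$. So every vertex belongs to $F$ or to $-F$.
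\end{proof}

\noindent\emph{Notice.} The results of \cite{GL} illustrate why the converse fails from dimension 5 on. Let $\Diamond_4$ be the four-dimensional crosspolytope and $B_X=\Diamond_4\times[-1,1]$. This ball satisfies (ii). By \cite[Theorem 5.4]{GL}, the polytope of affine maps $\Diamond_4\to\Diamond_4$ has a vertex $g$ whose image is the octahedron spanned by the midpoints of the edges of a facet. The linear map determined by $(x,1)\mapsto(g(x),1)$ is an extreme contraction of $X$, and it violates (1).

\section{$\ext(X,X)$ over $\CC$}\label{Complex}

In this section $\KK=\CC$, and $\TT\subset\CC$ is the unit circle. Here the analogs of the polytopes in Theorem \ref{real} reduce to the two obvious series.

\begin{theorem}\label{complex}
For an $n$-dimensional complex normed space $X$, each of the conditions \emph{(1)--(3)} holds if and only if $X$ is isometric to $\ell_1^n$, $\ell_2^n$, or $\ell_\infty^n$.
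\end{theorem}

The proof occupies three lemmas. The argument for Lemma \ref{realrigid} does not carry over, because only the real part of $\langle TDy,TSy\rangle$ has to vanish. Instead, we perturb $S$ in the imaginary direction $iD$.

\begin{lemma}\label{complexrigid}
A complex $r$-unitary space with $r\ge2$ is isometric to $\ell_2^r$.
\end{lemma}

\begin{proof}
Fix $T_0\in\cT$. By Theorem \ref{structure}(d), it is enough to show that $\cS(T_0)$ is finite. Otherwise Lemma \ref{arcs}(a) gives an analytic arc $\gamma$ in $\cS(T_0)$ with
$$
S=\gamma(0),\qquad D=\gamma'(0)\ne0,\qquad T_0D=0.
$$

For $T\in\cT(S)$, the arc $T\gamma(t)$ lies in $\U(r)$ and passes through $\id$ at $t=0$. So $TD$ is skew-Hermitian. The function $\det(T\gamma(t))$ has modulus $1$ and is a polynomial in the real coordinates of $\gamma(t)$. At $t=0$ it has the value $1$ and the derivative $\tr(TD)$. By Lemma \ref{arcs}(b), the continuous function $T\mapsto\tr(TD)$ takes only countably many values on $\cT(S)$. The set $\cT(S)$ is connected by Theorem \ref{structure}(c), and it contains $T_0$. Therefore
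$$
\tr(TD)=0,\qquad T\in\cT(S).
$$

Fix $0<\epsilon<1/\|D\|$ and put $R=(S+i\epsilon D)/r$. For every $T\in\cT(S)$, the operator $TR=(\id+i\epsilon TD)/r$ is Hermitian, positive definite, and has trace $1$. Hence $|\tr(UTR)|\le1$ for all $U\in\U(r)$. Since $\cT=\U(r)\cT(S)$, it follows that $\Re\tr(CR)\le1$ for all $C\in\Con(X,\ell_2^r)$. By Lemma \ref{bipolar},
$$
R=\sum_j\lambda_j\langle-,y_j\rangle x_j,\qquad\lambda_j>0,\quad\sum_j\lambda_j=1,\quad x_j\in B_X,\quad|y_j|\le1.
$$
For every $T\in\cT(S)$ we have
$$
1=\tr(TR)=\sum_j\lambda_j\langle Tx_j,y_j\rangle,
$$
which forces $Tx_j=y_j$ for all $j$. So $x_j-Sy_j$ is annihilated by $\cT$, i.e., $x_j=Sy_j$. Thus the image of $R$, and with it the image of $D$, is contained in the image of $S$. Since $T_0$ is injective there and $T_0D=0$, we get $D=0$, a contradiction.
\end{proof}

We turn to the case $r=1$, in which $|f(v)|=1$ for all $f\in\ext(X^*)$ and $v\in\ext(X)$.

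\begin{lemma}\label{finite}
Let $X$ be a complex $1$-unitary space of dimension $n$. If $\ext(X)/\TT$ is finite, then $X$ is isometric to $\ell_1^n$.
\end{lemma}

\begin{proof}
We first prove the following claim.

\smallskip\emph{Let $l_1,\ldots,l_N$ be nonconstant complex affine functions on an $m$-dimensional complex affine space, no two of which differ by a factor in $\TT$. Assume that the set $K=\{z\ |\ |l_j(z)|\le1\ \text{for all}\ j\}$ is compact and contains a point where all these inequalities are strict. If $|l_j|=1$ on $\ext(K)$ for all $j$, then $N=m$.}

\smallskip We use induction on $m$, the case $m=0$ being trivial. Let $m\ge1$. Any two of the hypersurfaces $|l_j|=1$ meet in real dimension at most $2m-2$. This is clear if the linear parts are independent. If they are proportional, the two hypersurfaces are the preimages of two different circles under one affine function. Since $\partial K$ has dimension $2m-1$, it has a point $z$ lying on only one of the hypersurfaces, say the first.

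For $\xi\in\TT$ close to $l_1(z)$, put $H_\xi=l_1^{-1}(\xi)$. The face $K\cap H_\xi$ contains a point where $|l_j|<1$ for all $j\ge2$, while $|l_j|=1$ at its extreme points. So $l_2,\ldots,l_N$ are nonconstant on $H_\xi$. Next, assume $l_j=cl_k$ on $H_\xi$, where $c\in\TT$ and $j,k\ge2$ are distinct. The factor $c$ is determined by the linear parts and does not depend on $\xi$. If this equality held for two values of $\xi$, it would hold everywhere, contrary to the assumption. So we can choose $\xi$ for which no such equality holds. By induction, $N-1=m-1$. This proves the claim.

Now let $v_1,\ldots,v_N$ represent the classes in $\ext(X)/\TT$. The claim applies to the functions $l_j(f)=f(v_j)$ on $X^*$, with $K=B_{X^*}$. So $N=n$, the $v_j$ form a basis, and $B_X=\conv(\TT v_1\cup\cdots\cup\TT v_n)$.
\end{proof}

\begin{lemma}\label{oneside}
Assume $|f(Av)|=1$ for all $f\in\ext(X^*)$, $v\in\ext(X)$, and $A\in\ext(X,X)\cup\{\id\}$. Then at least one of the sets $\ext(X)/\TT$ and $\ext(X^*)/\TT$ is finite.
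\end{lemma}

\begin{proof}
Assume both are infinite. Fix $f_0\in\ext(X^*)$ and $v_0\in\ext(X)$. The sets
$$
\{v\in\ext(X)\ |\ f_0(v)=1\},\qquad\{f\in\ext(X^*)\ |\ f(v_0)=1\}
$$
are infinite and real algebraic by Lemma \ref{basic}. Using Lemma \ref{arcs}(a), choose points $v,v'$ on an analytic arc in the first set, with $0<\|v-v'\|<2$. Choose also two different points $f,f'$ on an analytic arc in the second set. For $A\in\ext(X,X)$ write
$$
\frac{f'(Av')}{f(Av)}=\frac{f'(Av')}{f'(Av)}\cdot\frac{f'(Av)}{f(Av)}.
$$
By Lemma \ref{arcs}(b), each factor on the right takes only countably many values as $A$ varies. So the left hand side belongs to a countable set $\Lambda\subset\TT$. Passing to a constituent and using Lemma \ref{pinning}(a), we obtain the implication
\begin{equation}\label{phases}
C\in\Con(X,X),\quad f(Cv)=1,\quad f'(Cv')=\rho\in\TT\qquad\Longrightarrow\qquad\rho\in\Lambda.
\end{equation}
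We will contradict (\ref{phases}) by rotations of the type used in Lemma \ref{rotation}.

Extreme functionals separate $v$ from $v'$, and extreme points separate $f$ from $f'$. So there are $f_1\in\ext(X^*)$ and $v_1\in\ext(X)$ such that
$$
f_1(v)=1,\quad f_1(v')=\alpha\ne1,\qquad f(v_1)=1,\quad f'(v_1)=\beta\ne1.
$$
Here $\alpha,\beta\in\TT$. Moreover, $\alpha\notin\RR$ because $|\alpha-1|\le\|v-v'\|<2$. For $s,t\in[0,1]$ consider the contractions
\begin{align*}
&M_s:X\to\ell_2^2,&&M_sx=\big(\sqrt{1-s}\,f_0(x),\ \sqrt s\,f_1(x)\big),\\
&N_t:\ell_2^2\to X,&&N_tz=\sqrt{1-t}\,z_1v_0+\sqrt t\,z_2v_1.
\end{align*}
We have $f\circ N_t=\langle-,p\rangle$ and $f'\circ N_t=\langle-,p'\rangle$, where
$$
p=\big(\sqrt{1-t},\sqrt t\big),\qquad p'=\big(\sqrt{1-t},\bar\beta\sqrt t\big).
$$
Put $a(s)=1-s+s\alpha$ and $b(t)=1-t+t\beta$. Note that $a(s)\ne0$. The vectors $M_sv$, $M_sv'$, $p$, $p'$ have length $1$, and
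$$
\langle M_sv',M_sv\rangle=a(s),\qquad\langle p',p\rangle=\overline{b(t)}.
$$

Since $\beta\ne1$, for every sufficiently small $s>0$ there is $t$ with $|b(t)|=|a(s)|$. Put $\rho=a(s)/\overline{b(t)}\in\TT$. The pairs $(M_sv,M_sv')$ and $(p,\rho p')$ have the same Gram matrix, so some $U\in\U(2)$ maps the first to the second. Applying (\ref{phases}) to $C=N_tUM_s$, we get $a(s)/\overline{b(t)}\in\Lambda$.

Because $b(1-t)=\beta\,\overline{b(t)}$, the same argument works for $1-t$ and gives $\beta a(s)/b(t)\in\Lambda$. The product of the two numbers is
$$
\beta\,a(s)/\overline{a(s)}\ \in\ \Lambda\cdot\Lambda.
$$
As $\alpha\notin\RR$, the left hand side takes uncountably many values when $s$ runs over a small interval. This is a contradiction.
\end{proof}

\begin{proof}[Ending of the proof of Theorem \ref{complex}]
Assume (3) and let $r$ be as in Proposition \ref{reduction}. If $r\ge2$, then $X$ is isometric to $\ell_2^n$ by Lemma \ref{complexrigid}. If $r=1$, then the hypothesis of Lemma \ref{oneside} holds. By Lemma \ref{finite}, either $X$ or $X^*$ is isometric to $\ell_1^n$.

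Conversely, all three spaces satisfy (1). The extreme contractions of $\ell_2^n$ are the unitaries, by the singular value decomposition. Those of $\ell_1^n$ are the matrices whose columns have the form $\xi e_j$ with $\xi\in\TT$. Those of $\ell_\infty^n$ are the matrices whose rows have this form. In each case extreme points are mapped to extreme points.
\end{proof}

\section{Affine self-maps}\label{Affine}

For compact convex sets $K$ and $L$, let $\Hom(K,L)$ be the compact convex set of affine maps $K\to L$, as in \cite{BCG,GL}. Constituents are defined as before, and Lemma \ref{pinning}(a) holds with the same proof. Once translations are allowed, the ellipsoids drop out of the list.

\begin{proposition}
Let $K$ be a compact convex set of positive dimension. Assume every extreme point of $\Hom(K,K)$ maps $\ext(K)$ into $\ext(K)$. Then $K$ is a polytope, and for every facet the vertices outside it lie in one hyperplane parallel to it.
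\end{proposition}

\begin{proof}
Let $G\subset K$ be a face of minimal positive dimension, so that $\partial G=\ext(G)$. Since $\Hom(K,G)$ is a face of $\Hom(K,K)$, its extreme points map $\ext(K)$ into $\partial G$.

Assume $\dim G\ge2$ and let $A$ be an extreme point of $\Hom(K,G)$. If $A|_G$ is not injective, then $A(G)=A(\partial G)$ is a convex subset of $\ext(G)$, i.e., a point. If $A|_G$ is injective, then $\partial A(G)\subset\partial G$, and this implies $A(G)=G$. So $A|_G$ is either constant or an automorphism of $G$.

Some element of $\Hom(K,G)$ is nonconstant on $G$. One of its constituents restricts to an automorphism of $G$, so there is an affine retraction $\pi:K\to G$. Choose a surjective affine function $\phi:G\to[0,1]$ and points $a,b\in\partial G$ with $\phi(a)=0$ and $\phi(b)=1$. For any two different points $p,q\in\partial G$, the map
$$
K\to G,\qquad x\mapsto\big(1-\phi(\pi(x))\big)p+\phi(\pi(x))q,
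$$
sends $a$ to $p$ and $b$ to $q$. So do its constituents, which therefore restrict to automorphisms of $G$. The automorphism group of $G$ is compact, so the distance between $p$ and $q$ is bounded below by a positive constant. This is impossible, since $\partial G$ is a sphere of positive dimension.

Thus $G$ is a segment, and the extreme points of $\Hom(K,[0,1])$ take only the values $0$ and $1$ on $\ext(K)$. Finitely many of them separate the points of $K$, so $K$ is a polytope. Finally, the affine function which vanishes on a given facet and has maximum $1$ on $K$ is extreme in $\Hom(K,[0,1])$. So it equals $1$ at all the remaining vertices.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BLP} R. M. Blumenthal, J. Lindenstrauss, and R. R. Phelps, \emph{Extreme operators into $C(K)$}, Pacific J. Math. \textbf{15} (1965), 747--756.

\bibitem{BCR} J. Bochnak, M. Coste, and M.-F. Roy, \emph{Real Algebraic Geometry}, Springer, Berlin, 1998.

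\bibitem{BCG} T. Bogart, M. Contois, and J. Gubeladze, \emph{Hom-polytopes}, Math. Z. \textbf{273} (2013), 1267--1296.

\bibitem{GL} J. Gubeladze and J. Love, \emph{Vertex maps between $\triangle$, $\Box$, and $\Diamond$}, arXiv:1304.3775.

\bibitem{Larman} D. G. Larman, \emph{On a conjecture of Lindenstrauss and Perles in at most 6 dimensions}, Glasgow Math. J. \textbf{19} (1978), 87--97.

\bibitem{Lima} \AA. Lima, \emph{On extreme operators on finite-dimensional Banach spaces whose unit balls are polytopes}, Ark. Mat. \textbf{19} (1981), 97--116.

\bibitem{LP} J. Lindenstrauss and M. A. Perles, \emph{On extreme operators in finite-dimensional spaces}, Duke Math. J. \textbf{36} (1969), 301--314.

\bibitem{MPD} A. Mal, K. Paul, and S. Dey, \emph{Characterization of extreme contractions through $k$-smoothness of operators}, arXiv:2006.15318.

\bibitem{OR} M. Omladi\v c and H. Radjavi, \emph{Irreducible semigroups with multiplicative spectral radius}, Linear Algebra Appl. \textbf{251} (1997), 59--72.

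\bibitem{RRBS} A. Ray, S. Roy, S. Bagchi, and D. Sain, \emph{Extreme contractions on finite-dimensional polygonal Banach spaces-II}, arXiv:1902.06917.

\bibitem{Rosenlicht} M. Rosenlicht, \emph{Some rationality questions on algebraic groups}, Ann. Mat. Pura Appl. (4) \textbf{43} (1957), 25--50.

\bibitem{SRP} D. Sain, A. Ray, and K. Paul, \emph{Extreme contractions on finite-dimensional polygonal Banach spaces}, arXiv:1808.01881.

\end{thebibliography}

\end{document}
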